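\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathcal{T}_1}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Supp}{Supp}

\title{A L\'evy--Gromov theorem for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact isoperimetric comparison theorem for Ollivier's Ricci
curvature, with the discrete cube as the model space. If a half-lazy random
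walk on a graph without cycles of length $3$ or $5$ has curvature at least
that of $\{0,1\}^N$, then its invariant distribution satisfies Harper's
inequality in dimension $N$. Neither reversibility nor a degree bound is
assumed, and we determine the case of equality.

In non-negative curvature, the same method gives an equivalence between
concentration and vertex isoperimetry with universal constants. On arbitrary
metric spaces the exact comparison fails. There we prove the Gaussian
isoperimetric inequality with the sharp constant, up to an additive error
governed by the step size and the unstability.
\end{abstract}

\section*{Introduction}

The L\'evy--Gromov theorem~\cite{Gro86} compares a manifold of positive Ricci
curvature with a sphere: the neighborhoods of any set gain volume at least as
fast as those of a spherical cap of the same relative volume. Concentration of
measure follows, but it is a much weaker statement. It says nothing about
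neighborhoods thinner than the standard deviation, and it has no extremal sets.

Ollivier~\cite{Oll09} defined a Ricci curvature for Markov chains and showed
that positive curvature implies concentration. Problem~L of his
list~\cite{Oll10} asks for the comparison theorems themselves, namely
Bishop--Gromov and the isoperimetric form of L\'evy--Gromov. Part of the
problem is to decide which space should replace the sphere. Volume growth has
seen much recent progress~\cite{PG26,VD26}. This paper is about the
isoperimetric question.

The natural candidate for a model is the cube $\{0,1\}^N$. Its curvature is
$1/N$, and by Harper's theorem~\cite{Har66} its Hamming balls have the smallest
possible neighborhoods. The usual proofs of Harper's theorem compress sets
along coordinates or induct on the dimension, and neither operation makes sense
on a general graph.

We show that the optimality of Hamming balls is a consequence of curvature.
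Consider a random walk on a bipartite graph, or on any graph without cycles of
length $3$ or $5$, which stays in place with probability $1/2$ and has
curvature at least $1/N$. Let $\nu$ be its invariant distribution, and let
$A^r$ be the $r$-neighborhood of a set $A$. Then
\[
\nu(A)\geq 2^{-N}\sum_{j=0}^{k}\binom Nj
\qquad\Longrightarrow\qquad
\nu(A^r)\geq 2^{-N}\sum_{j=0}^{k+r}\binom Nj .
\]
As in the Riemannian case, the proof takes an extremal set and pushes its
boundary inwards and outwards. The role of the second variation formula is
played by a counting argument from additive combinatorics.

Some restriction on the space is needed. Two cliques sharing a vertex have the
same curvature bound as the cube and a far smaller separating set. For general
metric spaces we therefore prove a comparison with the Gaussian measure, which
becomes exact in the limit of small steps.

\paragraph{Related work.}
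M\"unch~\cite{Mun23} derived edge-isoperimetric inequalities from concentration
for reversible chains of non-negative curvature, in analogy with the work of
E.~Milman~\cite{Mil09} on manifolds. His results allow triangles, but they hold
up to constant factors and involve the smallest transition probability. Other
isoperimetric consequences of discrete curvature are found
in~\cite{HL24,CCZ26}. We know of no earlier exact comparison of isoperimetric
profiles for this curvature.

Several ideas are borrowed. The use of the second variation of an extremal set
to control the whole profile goes back to Bavard and Pansu~\cite{BP86}.
Lemma~\ref{lem:flux} is a weighted version, with a curvature term, of the edge
count in Petridis' proof~\cite{Pet11} of Pl\"unnecke's inequality~\cite{Plu70},
and Lemma~\ref{lem:plu} is a form of that inequality. The proof in
Section~\ref{sec:gauss} combines the gradient estimate behind the logarithmic
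Sobolev inequality of~\cite{Oll09} with the semigroup proof, due to Bakry and
Ledoux~\cite{BL96}, of Bobkov's inequality~\cite{Bob97}.

\paragraph{Notation.}
We set $A^r:=\{x,\ d(x,A)\leq r\}$. Graphs are simple and connected, and carry
their graph distance. We write $\Phi$ for the standard Gaussian distribution
function and $I:=\Phi'\circ\Phi^{-1}$, so that $I'=-\Phi^{-1}$ and $I''=-1/I$.

\section{Definitions and statements}

\subsection{Curvature and the model profile}

A random walk on a Polish metric space $(X,d)$ is a measurable family $(m_x)$
of probability measures with finite first moment. We put
$Mf(x):=\int f\dd m_x$. Following~\cite{Oll09}, the walk has \emph{curvature at
least $\kappa$} if
\[
\Td(m_x,m_y)\leq(1-\kappa)\,d(x,y)\qquad\text{for all }x,y\in X,
\]
where $\Td$ is the $L^1$ transportation distance. On a graph it suffices to
check this for neighbors.

Until Section~\ref{sec:gauss}, $X$ is a graph and $P$ is a
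\emph{nearest-neighbor kernel}, that is, a Markov kernel with $P(x,y)=0$
whenever $d(x,y)>1$. By the curvature of $P$ we always mean that of the lazy
walk $m_x:=\frac12(\delta_x+P(x,\cdot))$. If $\nu$ is an invariant
distribution, the \emph{flux} from $A$ to $B$ is
\[
Q(A,B):=\sum_{x\in A}\nu(x)P(x,B).
\]
Invariance implies $Q(A,X\setminus A)=Q(X\setminus A,A)$.

Curvature will be used through the following property. It says that if $x$
steps away from a neighbor $y$, then $y$ can follow, with some mass to spare.

\begin{defi}
Let $\gamma\geq0$. The kernel $P$ satisfies \emph{condition $(S_\gamma)$} if,
for any two neighbors $x,y$ and any $A\subset X$ with $y\notin A^1$,
\[
P(y,A^1\cup\{x\})\geq P(x,A)+\gamma .
\]
\end{defi}

We need the model for all real values of the dimension.

\begin{defi}[Binomial profile]
For real $N>0$, let $(p_k)$ be the probability distribution on
$\{0,\dots,\lceil N\rceil\}$ with
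\[
p_{k+1}=\frac{(N-k)_+}{k+1}\,p_k\qquad(k\geq0),
\]
and set $p_k=0$ for all other integers $k$. Let $F_N:\R\to[0,1]$ be the
function which equals $\sum_{j\leq k}p_j$ at each integer $k$ and is affine
between consecutive integers.
\end{defi}

Thus $F_N$ is an increasing bijection from $[-1,\lceil N\rceil]$ onto $[0,1]$.
If $N$ is an integer, $F_N(k)$ is the measure of a ball of radius $k$ in
$\{0,1\}^N$.

\subsection{Examples}

\begin{ex}[Cube and Ehrenfest urn]
The simple random walk on $\{0,1\}^N$ has curvature $1/N$~\cite{Oll09}. So does
the Ehrenfest chain on $\{0,\dots,N\}$, which goes from $j$ to $j-1$ with
probability $j/N$ and to $j+1$ otherwise.
\end{ex}

\begin{ex}[Matched neighborhoods]\label{ex:match}
Let $X$ be $N$-regular. Suppose that for each edge $xy$ there is a bijection,
moving points by at most $1$, from the neighbors of $x$ other than $y$ to the
neighbors of $y$ other than $x$. Then the simple random walk satisfies
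$(S_{1/N})$.

This applies to any Cayley graph generated by a conjugation-invariant set of
$N$ involutions: for $y=xs$, send $xt$ to $xts$.
\end{ex}

\begin{ex}[Two cliques]\label{ex:cliques}
Glue two complete graphs on $n+1$ vertices at a vertex $o$. The simple random
walk has curvature at least $1/2n$, and $\nu(o)=1/(n+1)$.
\end{ex}

Indeed, let $x\neq o$. To transport $m_o$ to $m_x$, first bring back to $o$ the
mass $1/4$ lying on the other vertices of the clique opposite to $x$. Then
distribute the excess $3/4-1/2n$ at $o$ among its neighbors. The total cost is
$1-1/2n$. Along an edge not containing $o$ the cost is at most $1/2$.

\begin{ex}[Holding]\label{ex:hold}
For $N\geq2$, define $P$ on the path $\{-1,0,1\}$ by $P(0,\pm1)=1/2$,
$P(\pm1,0)=2/N$ and $P(\pm1,\pm1)=1-2/N$. The measures $m_x$ are stochastically
ordered and have mean $(1-1/N)x$, so the curvature is $1/N$. Here
$\nu(0)=2/(N+2)$.
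\end{ex}

\subsection{Overview of the results}

\paragraph{Exact comparison.}
In the absence of holding and of short odd cycles, curvature at least $\kappa$
implies $(S_\kappa)$ (Proposition~\ref{prop:S}). Condition $(S_{1/N})$ implies
the isoperimetric inequality with profile $F_N$ (Theorem~\ref{thm:main}), and
equality forces the walk to project onto the Ehrenfest chain
(Theorem~\ref{thm:rigid}).

\paragraph{Non-negative curvature.}
For reversible kernels satisfying $(S_0)$, a single concentration estimate at
scale $R$ implies vertex expansion at least $1/9R$ (Theorem~\ref{thm:flat}).

\paragraph{Metric spaces.}
A walk of positive curvature on any metric space satisfies the Gaussian
isoperimetric inequality with the optimal variance, up to an explicit additive
error (Theorem~\ref{thm:gauss}). The error cannot be omitted
(Example~\ref{ex:moran}).

\section{Elementary properties}

\subsection{Graphs without short odd cycles}

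\begin{prop}\label{prop:S}
Suppose that $X$ has no cycle of length $3$ or $5$, and that $P(x,x)=0$ for all
$x$. If the curvature is at least $\kappa\geq0$, then $(S_\kappa)$ holds.
\end{prop}

\begin{proof}
Let $x,y$ be neighbors with $y\notin A^1$. Let $A_0$ be the set of neighbors of
$x$ lying in $A$, and consider the $1$-Lipschitz function
\[
f:=\min\big(d(\cdot,A_0),\,1+d(\cdot,x)\big),
\]
where $d(\cdot,\emptyset)=\infty$. We have $f(x)=1$ and $f(y)=2$. As there is
no triangle, $f=2$ at all neighbors of $x$ outside $A_0$. Hence
$Pf(x)=2-2P(x,A)$.

Let $z$ be a neighbor of $y$. Then $z\notin A$, so $f(z)\geq1$. Suppose
moreover that $z\notin A^1\cup\{x\}$. Then $d(z,x)=2$. Also $d(z,A_0)\geq3$,
because $d(z,A_0)=2$ would give a closed path of length $5$, and such a path
contains a cycle of length $3$ or $5$. So $f(z)=3$. It follows that
$Pf(y)\geq3-2P(y,A^1\cup\{x\})$, and
\[
1-\kappa\geq Mf(y)-Mf(x)\geq 1-P(y,A^1\cup\{x\})+P(x,A).\qedhere
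\]
\end{proof}

\subsection{Volume of spheres}

The next estimate is of a familiar kind (compare~\cite{BRT21}). We use it to
get finiteness and to treat the case of equality.

\begin{prop}\label{prop:bishop}
Suppose that $(S_{1/N})$ holds. Then $X$ is finite, the invariant distribution
$\nu$ is unique, and $\nu(o)\geq p_0$ for every $o\in X$.

If $N$ is an integer and $\nu(o)=2^{-N}$, then from each point at distance $j$
from $o$, the kernel $P$ decreases the distance to $o$ with probability $j/N$
and increases it with probability $1-j/N$.
\end{prop}

\begin{proof}
Taking $A=\emptyset$ gives $P(y,x)\geq1/N$ on every edge. So $P$ is irreducible
and all degrees are at most $N$.

Let $\Sigma_j$ be the sphere of radius $j$ about $o$, with
$\Sigma_{-1}=\emptyset$. Apply $(S_{1/N})$ to $y\in\Sigma_j$, a neighbor
$x\in\Sigma_{j-1}$, and $A=\Sigma_{j-2}$. This gives
$P(y,\Sigma_{j-1})\geq P(x,\Sigma_{j-2})+1/N$. By induction
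$P(y,\Sigma_{j-1})\geq j/N$. In particular $j\leq N$, and $X$ is finite. For
$j<N$, invariance gives
\[
\tfrac{j+1}{N}\,\nu(\Sigma_{j+1})\leq Q(\Sigma_{j+1},\Sigma_j)
=Q(\Sigma_j,\Sigma_{j+1})\leq\big(1-\tfrac jN\big)\,\nu(\Sigma_j).
\]
Hence $\nu(\Sigma_j)\leq\nu(o)\,p_j/p_0$, and summing over $j$ gives
$\nu(o)\geq p_0$. If equality holds, all the inequalities above are equalities.
\end{proof}

\subsection{Two properties of the profile}

\begin{lem}\label{lem:model}
Let $F=F_N$ and $-1<t<\lceil N\rceil-1$. Set
\[
q_-:=F(t)-F(t-1),\quad q:=F(t+1)-F(t),\quad q_+:=F(t+2)-F(t+1),
\]
and $c_\pm:=q_\pm/q$. Then for $0\leq\tau\leq1$,
\begin{align}
F(t+1+\tau)-F(t+1)&\geq c_+\big(F(t+\tau)-F(t)\big),\label{eq:out}\\
F(t)-F(t-\tau)&\geq c_-\big(F(t+1)-F(t+1-\tau)\big).\label{eq:in}
\end{align}
Moreover
\begin{equation}\label{eq:model}
\frac{c_+}{1+c_+}+\frac{c_-}{1+c_-}\geq\frac N{N+1},
\end{equation}
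with strict inequality if $t$ is not an integer.
\end{lem}

\begin{proof}
For almost every $s\in(t,t+1)$ we have $F'(s)>0$. The ratio $F'(s+1)/F'(s)$ is
non-increasing on this interval. Its mean with respect to $F'(s)\dd s$ over
$[t,t+\tau]$ is therefore at least its mean over $[t,t+1]$, which is $c_+$.
This is~\eqref{eq:out}. The ratio $F'(s-1)/F'(s)$ is non-decreasing, and its
mean over $[t+1-\tau,t+1]$ gives~\eqref{eq:in}.

Write $t=k-1+\theta$ with $0\leq\theta<1$, so that
$0\leq k\leq\lceil N\rceil-1$. Then $q=(1-\theta)p_k+\theta p_{k+1}$, and
$q_\pm$ is given by the same formula with $k\pm1$ in place of $k$. Put
\[
s_j:=p_{j-1}+p_j,\qquad
\omega_j:=\frac{\theta s_{j+1}}{(1-\theta)s_j+\theta s_{j+1}} .
\]
We have $p_{j-1}=js_j/(N+1)$ for $0\leq j\leq\lceil N\rceil$, and
$p_{j-1}\leq js_j/(N+1)$ for $j=\lceil N\rceil+1$. Therefore
\[
\frac{q_-}{q_-+q}=\frac{k+\omega_k}{N+1},\qquad
\frac{q}{q+q_+}\leq\frac{k+1+\omega_{k+1}}{N+1},
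\]
and the left-hand side of~\eqref{eq:model} is at least
$(N+\omega_k-\omega_{k+1})/(N+1)$. The ratio
\[
\frac{s_{j+1}}{s_j}=\frac{1+p_{j+1}/p_j}{1+p_{j-1}/p_j}
\]
is strictly decreasing for $0\leq j\leq\lceil N\rceil$. So
$\omega_k\geq\omega_{k+1}$, with strict inequality when $\theta>0$.
\end{proof}

\section{The L\'evy--Gromov theorem}

\subsection{Comparison with the cube}

\begin{thm}\label{thm:main}
Let $X$ be a graph with no cycle of length $3$ or $5$. Let $P$ be a
nearest-neighbor kernel with $P(x,x)=0$ for all $x$, of curvature at least
$1/N>0$, and let $\nu$ be its invariant distribution. Then for any non-empty
$A\subset X$ and any integer $r\geq0$,
\[
\nu(A)=F_N(t)\qquad\Longrightarrow\qquad\nu(A^r)\geq F_N(t+r).
\]
The same conclusion holds for every nearest-neighbor kernel satisfying
$(S_{1/N})$, on any graph.
\end{thm}

Hamming balls give equality for all $r$. Conversely:

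\begin{thm}[Case of equality]\label{thm:rigid}
In Theorem~\ref{thm:main}, suppose that $N$ is an integer and that
$\nu(A^1)=F_N(t+1)<1$. Then $t$ is an integer, $A$ is a ball of radius $t$
about some point $o$, and the distance to $o$ evolves under $P$ as the
Ehrenfest chain on $\{0,\dots,N\}$.

If moreover $P$ is the simple random walk on an $N$-regular graph, then $X$ is
the cube $\{0,1\}^N$.
\end{thm}

For regular graphs only the sign of the curvature matters.

\begin{cor}
Let $X$ be an $N$-regular graph with no cycle of length $3$ or $5$, whose
simple random walk has curvature at least $\kappa$ for some $\kappa>0$. Let
$k,r\geq0$ be integers. If $|A|\geq2^{-N}|X|\sum_{j\leq k}\binom Nj$, then
$|A^r|\geq2^{-N}|X|\sum_{j\leq k+r}\binom Nj$.
\end{cor}

Indeed, the probabilities occurring in $(S_\kappa)$ are multiples of $1/N$, so
$(S_\kappa)$ implies $(S_{1/N})$.

\subsection{Examples revisited}

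On the cube, Theorem~\ref{thm:main} is Harper's inequality for sets of the size
of a ball, with linear interpolation between these sizes. It does not give
Harper's finer description of the optimal sets of intermediate size. The same
inequality holds on all the graphs of Example~\ref{ex:match}, whether or not
they have short odd cycles.

For a set of measure close to $1/2$ and large $N$, the theorem gives a boundary
of measure at least about $\sqrt{2/\pi N}$. In Example~\ref{ex:cliques} (with
$N=2n$) and in Example~\ref{ex:hold}, one point of measure less than $2/N$ cuts
the space into two equal parts. So neither the absence of triangles nor the
absence of holding can be dropped from the first statement, even at the cost of
a constant factor. We do not know whether cycles of length $5$ can be allowed
in general.

\subsection{Second variation}

A \emph{separation} is a partition $(A,K,B)$ of $X$ with $K\neq\emptyset$ and
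with no edge between $A$ and $B$. Given two disjoint sets $K$ and $B$, we say
that $K$ \emph{expands by $c$ into $B$} if
\[
\nu(S^1\cap B)\geq c\,\nu(S)\qquad\text{for all }S\subset K .
\]
This plays the part of a lower bound on the mean curvature of a hypersurface.

\begin{lem}\label{lem:flux}
Assume $(S_\gamma)$. Let $A,K,B$ be disjoint sets with no edge between $A$ and
$B$, and with $A^1\cap B^1\subset K$. If $K$ expands by $c$ into $B$, then
\[
Q(B,K)\geq c\,\big(Q(K,A)+\gamma\,\nu(K)\big).
\]
If equality holds and $\gamma>0$, then $\nu(K^1\cap B)=c\,\nu(K)$.
\end{lem}

\begin{proof}
Let $x\in K$ and $y\in B$ be neighbors. Then $y\notin A^1$, and the measure
$P(y,\cdot)$ is carried by $B^1$. Hence
\[
P(y,K)\geq P(y,A^1\cup\{x\})\geq P(x,A)+\gamma .
\]
For $s>0$ let $S_s:=\{x\in K,\ P(x,A)+\gamma>s\}$. We have just seen that
$P(\cdot,K)>s$ on $S_s^1\cap B$. Thus
\[
Q(B,K)\geq\int_0^\infty\nu(S_s^1\cap B)\dd s\geq c\int_0^\infty\nu(S_s)\dd s
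=c\,\big(Q(K,A)+\gamma\,\nu(K)\big).
\]
The last assertion follows because $S_s=K$ for $s<\gamma$.
\end{proof}

The point of the next statement is that in positive curvature a separating set
cannot expand well on both sides.

\begin{prop}[Second variation]\label{prop:second}
Assume $(S_{1/N})$. Let $(A,K,B)$ be a separation such that $K$ expands by
$c_+\geq0$ into $B$ and by $c_-\geq0$ into $A$. Then
\[
\frac{c_+}{1+c_+}+\frac{c_-}{1+c_-}\leq\frac N{N+1}.
\]
If equality holds, then $\nu(K^1\cap A)=c_-\,\nu(K)$.
\end{prop}

\begin{proof}
Let $\gamma:=1/N$, $a:=Q(K,A)/\nu(K)$ and $b:=Q(K,B)/\nu(K)$, so that
$a+b\leq1$. There is no flux between $A$ and $B$, so invariance gives
$Q(A,K)=Q(K,A)$ and $Q(B,K)=Q(K,B)$. Applying Lemma~\ref{lem:flux} on each side
we get
\[
b\geq c_+(a+\gamma),\qquad a\geq c_-(b+\gamma).
\]
Hence
\[
\frac{c_+}{1+c_+}+\frac{c_-}{1+c_-}\leq\frac{b}{a+b+\gamma}+\frac{a}{a+b+\gamma}
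\leq\frac1{1+\gamma}=\frac N{N+1}.
\]
Equality here forces equality in both uses of the lemma.
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:S} we may assume $(S_{1/N})$, and then $X$ is finite
by Proposition~\ref{prop:bishop}. By induction it is enough to treat $r=1$.

We let the dimension of the model vary. Call a real number $n\geq N$
\emph{good} if
\begin{equation}\label{eq:good}
\nu(A^1)\geq F_n\big(F_n^{-1}(\nu(A))+1\big)
\qquad\text{for all non-empty }A\subset X .
\end{equation}
Only sets with $A^1\neq X$ matter. For each of them the right-hand side is
continuous in $n$. As $n\to\infty$ it tends to $\nu(A)$, because the largest
atom of the model tends to $0$, whereas $\nu(A^1)>\nu(A)$. So the set of good
numbers is closed and non-empty. Let $n$ be its minimum, and suppose that
$n>N$.

There are finitely many subsets of $X$. So a single set $A$
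violates~\eqref{eq:good} along a sequence of dimensions increasing to $n$.
For this set $A^1\neq X$, and equality holds in dimension $n$. With $F:=F_n$,
\begin{equation}\label{eq:extremal}
\nu(A)=F(t),\qquad\nu(A^1)=F(t+1),\qquad -1<t<\lceil n\rceil-1 .
\end{equation}
Let $K:=A^1\setminus A$ and $B:=X\setminus A^1$. Let $c_\pm$ be the numbers
given by Lemma~\ref{lem:model} for $n$ and $t$. Fix $S\subset K$.

First we push the boundary outwards along $S$. Choose $\tau\in[0,1]$ with
$\nu(S)=F(t+\tau)-F(t)$. The set $A\cup S$ has measure $F(t+\tau)$, and its
$1$-neighborhood is $A^1\cup(S^1\cap B)$. By~\eqref{eq:good}
and~\eqref{eq:out},
\[
\nu(S^1\cap B)\geq F(t+1+\tau)-F(t+1)\geq c_+\,\nu(S).
\]

Next we push it inwards. This time choose $\tau\in[0,1]$ with
$\nu(S)=F(t+1)-F(t+1-\tau)$. The $1$-neighborhood of $A\setminus S^1$ is
contained in $A^1\setminus S$, which has measure $F(t+1-\tau)$.
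By~\eqref{eq:good} we get $\nu(A\setminus S^1)\leq F(t-\tau)$, and this is also
true if $A\setminus S^1$ is empty. By~\eqref{eq:in},
\[
\nu(S^1\cap A)\geq F(t)-F(t-\tau)\geq c_-\,\nu(S).
\]

So $K$ expands by $c_+$ into $B$ and by $c_-$ into $A$. Now~\eqref{eq:model}
and Proposition~\ref{prop:second} give
\begin{equation}\label{eq:squeeze}
\frac n{n+1}\leq\frac{c_+}{1+c_+}+\frac{c_-}{1+c_-}\leq\frac N{N+1},
\end{equation}
which contradicts $n>N$. Hence $N$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We know that $N$ is good, and~\eqref{eq:extremal} holds with $n=N$. So the
argument above applies, and both inequalities in~\eqref{eq:squeeze} are
equalities. By Lemma~\ref{lem:model}, $t$ is an integer. By
Proposition~\ref{prop:second}, $\nu(K^1\cap A)=c_-\nu(K)=p_t$.

If $t\geq1$, the set $A\setminus K^1$ has measure $F_N(t-1)>0$. Its
$1$-neighborhood is contained in $A$ and has measure at least $F_N(t)$, so it
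equals $A$. Thus $A\setminus K^1$ is again a case of equality. Repeating this,
we find that $A$ is the $t$-neighborhood of a set of measure $2^{-N}$. By
Proposition~\ref{prop:bishop} this set is a single point $o$, and the distance
to $o$ is an Ehrenfest chain.

For the simple random walk on an $N$-regular graph, $\nu$ is uniform, so every
point has measure $2^{-N}$. Proposition~\ref{prop:bishop} then applies at every
base point. No edge lies inside a sphere, so $X$ is bipartite. A point at
distance $j$ has exactly $j$ neighbors at distance $j-1$, so any two points at
distance $j$ are joined by exactly $j!$ geodesics. By a theorem of
Foldes~\cite{Fol77}, a finite connected bipartite graph with this property is a
cube.
\end{proof}

\section{Isoperimetry in non-negative curvature}

When the curvature is only non-negative there is no model of finite volume. On
manifolds one has instead Milman's principle~\cite{Mil09} that concentration
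implies isoperimetry. Here is a version in which neither the degrees nor the
transition probabilities appear.

\begin{thm}\label{thm:flat}
Let $P$ be a reversible nearest-neighbor kernel on a finite graph, positive on
every edge and satisfying $(S_0)$. Let $R\geq1$ be an integer such that
$\nu(E^R)\geq3/4$ whenever $\nu(E)\geq1/3$. Then every separation $(A,K,B)$
satisfies
\[
\nu(K)\geq\frac1{9R}\,\min\big(\nu(A\cup K),\,\nu(B\cup K)\big).
\]
\end{thm}

By Proposition~\ref{prop:S}, this covers the random walk on any finite weighted
bipartite graph of non-negative curvature. Conversely, such an inequality with
a constant $h$ in place of $1/9R$ gives, by iteration, the concentration
hypothesis with $R=O(1/h)$. So the two properties are equivalent up to
universal constants.

The following lemma replaces the Heintze--Karcher volume estimate.

\begin{lem}\label{lem:plu}
Let $P$ be as in the theorem and let $(A,K,B)$ be a separation. If $K$ expands
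by $c$ into $A$, then $K^1\cap B$ expands by $c$ into $K$.
\end{lem}

\begin{proof}
We may assume that $K^1\cap B\neq\emptyset$. Choose a non-empty
$S\subset K^1\cap B$ minimizing the ratio $c_0:=\nu(T)/\nu(S)$, where
$T:=S^1\cap K$. We have to show that $c_0\geq c$.

Let $T_0\subset T$. The neighbors in $K$ of $S\setminus T_0^1$ lie in
$T\setminus T_0$. By minimality,
$c_0\,\nu(S\setminus T_0^1)\leq\nu(T)-\nu(T_0)$, that is,
$c_0\,\nu(T_0^1\cap S)\geq\nu(T_0)$. So $T$ expands by $1/c_0$ into $S$. It
also expands by $c$ into $A$, and $A^1\cap S^1\subset T$.
Lemma~\ref{lem:flux} and reversibility give
\[
c_0\,Q(S,T)\geq Q(T,A)=Q(A,T)\geq c\,Q(T,S)=c\,Q(S,T).
\]
Since $Q(S,T)>0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $h$ be the minimum of $\nu(K)/\min(\nu(A\cup K),\nu(B\cup K))$ over all
separations. We may assume that $h\leq1/2$. Among the minimizers with
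$\nu(A)\leq\nu(B)$, choose one with $\nu(A)$ maximal. Then $A$ and $B$ are
non-empty. Put $E:=A\cup K$, so that $\nu(K)=h\,\nu(E)$.

For $S\subset K$, the triple
$\big(A\setminus S^1,\ (K\setminus S)\cup(S^1\cap A),\ B\cup S\big)$ is a
separation. Hence
\[
\nu(K)-\nu(S)+\nu(S^1\cap A)\geq h\,\big(\nu(E)-\nu(S)\big),
\]
which says that $K$ expands by $1-h$ into $A$. Let $K_0:=K$ and
$K_j:=E^j\setminus E^{j-1}$ for $j\geq1$. By Lemma~\ref{lem:plu} and induction,
$K_j$ expands by $1-h$ into $K_{j-1}$. So $\nu(K_j)\leq(1-h)^{-j}\nu(K)$, and
summing gives
\[
\nu(E^j)\leq(1-h)^{-j}\,\nu(E)\qquad(j\geq0).
\]

In particular $\nu(K_1)\leq h\,\nu(E^1)$. If we had $\nu(E)\leq1-\nu(E^1)$,
then $(E,K_1,X\setminus E^1)$ would be a minimizer contradicting the choice of
$A$. So $1<\nu(E)+\nu(E^1)\leq3\nu(E)$. On the other hand, $\nu(A)\leq\nu(B)$
gives $\nu(E)\leq1/(2-h)\leq2/3$. The hypothesis now yields
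$3/4\leq\frac23(1-h)^{-R}$. Thus $1-hR\leq(1-h)^R\leq8/9$.
\end{proof}

\section{Gaussian isoperimetry in metric spaces}\label{sec:gauss}

Now let $m$ be a random walk on a Polish metric space, not necessarily
reversible. We assume that there are $\kappa>0$ and $U\geq0$ such that for all
$x\neq y$, some coupling $(x',y')$ of $m_x$ and $m_y$ satisfies
\begin{equation}\label{eq:U}
\E(d-d')\geq\kappa\,d,\qquad \E(d'-d)_+\leq U\,\E(d-d'),
\end{equation}
where $d=d(x,y)$ and $d'=d(x',y')$. This holds when the curvature is at least
$\kappa$ and the \emph{unstability}, as defined in~\cite{Oll09}, is at most
$U$. By~\cite{Oll09}, the walk started at any point converges in $\Td$ distance
to an invariant distribution $\nu$. Set
\begin{gather*}
\delta:=\sup_x\diam\Supp m_x,\qquad \ell:=(1+U)\,\delta,\\
v:=\sup_x\ \sup_{f\ 1\text{-Lipschitz}}\Var_{m_x}f,\qquad
D^2:=\frac{v}{\kappa(2-\kappa)},
\end{gather*}
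and assume that $0<\ell<\infty$. In Ollivier's notation,
$\delta=2\sigma_\infty$ and $v=\sup_x\sigma(x)^2/n_x$.

\begin{thm}\label{thm:gauss}
Let $A,B$ be Borel sets with $d(A,B)>0$ and $\mu:=\min(\nu(A),\nu(B))>0$. Then
for $0<\eps\leq1$,
\begin{align*}
d(A,B)\leq{}&(1+\eps)\,D\,\Big(\Phi^{-1}(1-\nu(B))-\Phi^{-1}(\nu(A))\Big)\\
&+\frac{660\,\ell}{\eps}\,\ln\frac{6(1+D/\ell)}{\mu}.
\end{align*}
\end{thm}

Without the last term and the factor $1+\eps$, this is the isoperimetric
inequality for a Gaussian measure of variance $D^2$. The statement remains true
if $D$ is replaced by a larger number. Taking $B=X\setminus A^{sD}$ gives the
following.

\begin{cor}\label{cor:gauss}
Consider a sequence of such random walks with $\ell/D\to0$, and sets $A$ with
$\nu(A)\to\Phi(t)$. Then $\liminf\nu(A^{sD})\geq\Phi(t+s)$ for every $s>0$.
\end{cor}

\paragraph{Examples.}
For the lazy walk on $\{0,1\}^N$ we have $\kappa=1/N$, $U=0$, $\delta\leq2$ and
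$v\leq1/2$. So we may take $D^2\sim N/4$. By the central limit theorem, Hamming
balls give equality in Corollary~\ref{cor:gauss}. The constant $D$ is therefore
sharp.

\begin{ex}[Dobrushin's condition]
Consider $n$ spins with values in a finite set, with the Hamming distance. At
each step a uniformly chosen spin $i$ is redrawn from a law depending on the
other spins. Suppose that changing spin $j$ changes this law by at most
$c_{ij}$ in total variation, where $\sum_ic_{ij}\leq\rho<1$ for all $j$. Update
the same site in both copies and couple the new spins optimally. This
gives~\eqref{eq:U} with $\kappa=(1-\rho)/n$ and $U=\rho/(1-\rho)$. Since
$v\leq1$ and $\delta\leq2$, the corollary applies with
$D^2\sim n/(2(1-\rho))$ as soon as $n(1-\rho)\to\infty$.
\end{ex}

\begin{ex}[Large unstability]\label{ex:moran}
On $\{0,\dots,n\}$, let $m_k(k+1)=m_{k+1}(k)=(n-k)(k+1)/(n+1)^2$, the remaining
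mass staying in place. Then $\nu$ is uniform. The mean displacement at $k$ is
$(n-2k)/(n+1)^2$, and the monotone coupling gives~\eqref{eq:U} with
$\kappa=2/(n+1)^2$ and $U=n$. As $v\leq1/2$, we may take $D\sim n/\sqrt8$, so
that $\ell/D$ is bounded. For $A=[0,n/2]$ and small $s>0$,
\[
\nu(A^{sD})\to\tfrac12+s/\sqrt8<\Phi(s).
\]
So the hypothesis $\ell=o(D)$ cannot be weakened to $\ell=O(D)$, nor to
$\delta=o(D)$.
\end{ex}

\paragraph{Proof of the theorem.}
Set $z:=\eps/10$ and $\lambda:=z/\ell$, so that $\lambda\delta\leq z$. Say that
a pair $(u,g)$ of bounded functions with $g>0$ is \emph{$\theta$-controlled} if
for all $x,y$, with $d=d(x,y)$,
\[
g(y)\leq\e^{\lambda d}g(x),\qquad
|u(x)-u(y)|\leq\theta\,d\,\e^{\lambda d}g(x).
\]
The first step is Ollivier's gradient estimate, tuned so as to lose only a
small fraction of the curvature.

\begin{lem}\label{lem:commute}
Let $\kappa':=(1-3z)\kappa$. If $(u,g)$ is $\theta$-controlled, then $(Mu,Mg)$
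is $(1-\kappa')\theta$-controlled.
\end{lem}

\begin{proof}
Take the coupling in~\eqref{eq:U} and let $G:=g(x')\,\e^{\lambda d'}$. The
point $x'$ ranges over a set of diameter at most $\delta$, and $d'$ over an
interval of length at most $2\delta$. So
$\e^{-3\lambda\delta}G^*\leq G\leq G^*$ almost surely, for some constant $G^*$.
Since $\E(d-d')_+\leq(1+U)\,\E(d-d')$, we get
\begin{align*}
\E\,G(d-d')&\geq G^*\big(\e^{-3\lambda\delta}\,\E(d-d')_+-\E(d'-d)_+\big)\\
&\geq G^*(1-3\lambda\ell)\,\E(d-d')\ \geq\ \kappa'd\;\E G .
\end{align*}
In particular the left-hand side is non-negative. The inequality
$\e^{\lambda d}\geq\e^{\lambda d'}(1+\lambda(d-d'))$ then gives
$\e^{\lambda d}Mg(x)\geq\E G$. To conclude, note that $Mg(y)\leq\E G$ and that
\[
|Mu(x)-Mu(y)|\leq\theta\,\E\,Gd'\leq\theta(1-\kappa')\,d\;\E G.\qedhere
\]
\end{proof}

The second step is a form of Bobkov's inequality.

\begin{prop}\label{prop:bobkov}
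Let $0<\eta<1/2$ and $L:=\Phi^{-1}(1-\eta)$. If $(u,g)$ is $1$-controlled and
$\eta\leq u\leq1-\eta$, then
\[
I\Big(\int u\dd\nu\Big)\leq\int I(u)\dd\nu
+\big((1+\eps)D+L/\lambda\big)\int g\dd\nu .
\]
\end{prop}

\begin{proof}
Let $u_k:=M^ku$, $g_k:=M^kg$ and $\theta_k:=(1-\kappa')^k$. By
Lemma~\ref{lem:commute}, the pair $(u_k,g_k)$ is $\theta_k$-controlled. Define
\[
C:=\frac{\e^{4z}}{1-z\e^{2z}},\qquad w_0:=L/\lambda,\qquad
w_{k+1}:=\big(w_k^2+C\,\theta_k^2\,v\big)^{1/2} .
\]
We prove by induction that
\begin{equation}\label{eq:induction}
I(u_k)\leq M^k(I(u))+w_k\,g_k .
\end{equation}
This is clear for $k=0$. Assume it for $k$, fix $x$, and write
$\bar I:=I(u_{k+1}(x))$ and $\bar g:=g_{k+1}(x)$. If $\bar I\leq w_{k+1}\bar g$
there is nothing to prove, so suppose that $\bar g<\bar I/w_{k+1}$.

On $\Supp m_x$ we have $g_k\leq\e^z\bar g$, so $u_k$ is
$\theta_k\e^{2z}\bar g$-Lipschitz on this set. A Lipschitz function extends to
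$X$ with the same constant, hence
$\Var_{m_x}u_k\leq\theta_k^2\,\e^{4z}\,v\,\bar g^2$. Moreover $|I'|\leq L$ on
$[\eta,1-\eta]$. So on the interval spanned by $u_k(\Supp m_x)$,
\[
I\geq\bar I-L\,\delta\,\e^{2z}\bar g\geq(1-z\e^{2z})\,\bar I,
\]
where we used $w_{k+1}\geq L/\lambda$. Since $I''=-1/I$, Taylor's formula gives
\[
\bar I-M(I(u_k))(x)\leq\frac{C\theta_k^2v\,\bar g^2}{2\bar I}
\leq\frac{w_{k+1}^2-w_k^2}{2w_{k+1}}\,\bar g\leq(w_{k+1}-w_k)\,\bar g .
\]
Applying $M$ to~\eqref{eq:induction} and adding this inequality completes the
induction.

Finally,
\[
\lim w_k^2=w_0^2+\frac{Cv}{\kappa'(2-\kappa')}\leq w_0^2+\frac{C}{1-3z}\,D^2 .
\]
For $z\leq1/10$ we have $\ln\frac C{1-3z}\leq4z+1.4z+4.3z\leq\eps$, and
$\e^{\eps/2}\leq1+\eps$. So $\lim w_k\leq L/\lambda+(1+\eps)D$. The functions
$u$, $I(u)$ and $g$ are bounded and continuous, so we may let $k\to\infty$
in~\eqref{eq:induction}.
\end{proof}

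It remains to apply this to smoothed indicator functions. Write
$\alpha:=\nu(A)$, $\beta:=\nu(B)$, $r:=d(A,B)$ and
$\Delta:=\Phi^{-1}(1-\beta)-\Phi^{-1}(\alpha)\geq0$. Choose
\[
\zeta:=\frac{\ell}{\ell+D},\qquad \eta:=\Big(\frac{\mu\zeta}{6}\Big)^2,\qquad
H:=\ln\frac1\eta,\qquad r_0:=\frac H\lambda .
\]
Since $\eta\leq1/144$, the number $L=\Phi^{-1}(1-\eta)$ satisfies
$2\leq L\leq\sqrt{2H}$. Also $\Delta\leq2L$. The theorem asserts that
$r\leq(1+\eps)D\Delta+33H/\lambda$, so we may assume that $r>2r_0$.

Let $\Lambda(s):=1/(1+\e^{-s})$, and for $s\in\R$ put
\[
u^s(x):=\eta+(1-2\eta)\,\Lambda\big(\lambda(s-d(x,A))\big),\qquad
g^s:=\partial_su^s .
\]
Since $|\Lambda''|\leq\Lambda'$, the pair $(u^s,g^s)$ is $1$-controlled. Since
$\min(\Lambda,1-\Lambda)\leq2\Lambda'$, we have
\[
I(u^s)\leq I(\eta)+L\min(u^s-\eta,\,1-\eta-u^s)\leq I(\eta)+(2L/\lambda)\,g^s .
\]
By Proposition~\ref{prop:bobkov}, the increasing function
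$V(s):=\int u^s\dd\nu$ satisfies
\begin{equation}\label{eq:ode}
I(V)-I(\eta)\leq W\,V',\qquad\text{where }W:=(1+\eps)D+3L/\lambda .
\end{equation}

From $\Lambda(\lambda r_0)\geq1-\eta$ we get $V(r_0)\geq\alpha-2\eta$ and
$V(r-r_0)\leq1-\beta+2\eta$. The interval $[\alpha-2\eta,\,1-\beta+2\eta]$ is
contained in $[\mu/2,1-\mu/2]$, on which $I\geq\mu/3$ by concavity. By the
Cauchy--Schwarz inequality,
$I(\eta)=\int_L^\infty s\,\Phi'(s)\dd s\leq\sqrt\eta=\mu\zeta/6$.
So~\eqref{eq:ode} gives $(\Phi^{-1}\circ V)'\geq(1-\zeta/2)/W$ on
$[r_0,r-r_0]$. Integrating,
\[
(r-2r_0)\,\frac{1-\zeta/2}{W}\leq\Delta+\frac{12\eta}{\mu}\leq\Delta+\zeta .
\]
It follows that $r\leq2r_0+W\Delta+W\zeta(\Delta+2)$. Now
$W\Delta\leq(1+\eps)D\Delta+6L^2/\lambda$. Also
$W\zeta\leq2\ell+3L/\lambda\leq3.1\,L/\lambda$ and $\Delta+2\leq3L$. Altogether
\[
r\leq(1+\eps)D\Delta+\frac{2H+15.3\,L^2}{\lambda}
\leq(1+\eps)D\Delta+\frac{33H}{\lambda},
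\]
which proves Theorem~\ref{thm:gauss}.\hfill$\square$

\end{document}
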